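\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\laa}{\mathfrak{a}}
\newcommand{\lah}{\mathfrak{h}}
\newcommand{\del}{\partial}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\diag}{\mathrm{diag}}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
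\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[A Borel--de Siebenthal variation]{Vector-valued Heckman-Opdam polynomials:\\ a Borel--de Siebenthal variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van Pruijssen attached vector-valued Jacobi polynomials to each parabolic subgroup of a Weyl group. They are determined by a commutative algebra of differential operators that contains the Laplacian and whose symbols are the invariants of the subgroup. We find all reflection subgroups for which such an algebra exists. Up to conjugacy they are given by the proper subsets of the extended Dynkin diagram of the root system or of its dual. Every real point of the torus yields an orthogonal basis of joint eigenfunctions with simple spectrum, and this produces Jacobi polynomials for non-parabolic subgroups. For simply laced root systems we also classify the algebras themselves: they correspond to the points of the toric variety of the Weyl chambers, and the self-adjoint ones to its real points.
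\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{s:intro}

Let $R\subset\laa^{*}$ be an irreducible reduced root system of rank $n$ that spans the dual of a Euclidean space $\laa$. We write $W$ for its Weyl group, $P$ for its weight lattice, $R^{+}\supset\Pi$ for a choice of positive and simple roots, and $P^{+}$ for the dominant weights. The multiplicity function $k$ is $W$-invariant with all $k_{\alpha}>0$. Put $\lah=\laa\otimes\bbC$ and $S=S(\lah)$. We regard $\bbC[P]$ as the ring of regular functions on $T=\Hom(P,\bbC^{\times})$ and write $t^{\lambda}=e^{\lambda}(t)$. Integration over the compact form of $T$ against $\delta_{k}=\prod_{\alpha\in R}|1-e^{\alpha}|^{k_{\alpha}}$ gives an inner product $(\cdot,\cdot)_{k}$ on $\bbC[P]$. Our subject is the space $\bbC[P]^{W'}$ for a subgroup $W'\subset W$. The map $\Gamma(\phi)=(u\phi)_{u\in W/W'}$ identifies it with the space of $W$-invariant Laurent polynomials with values in $\bbC[W/W']$.

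For a standard parabolic subgroup $W'=W_{I}$, van Pruijssen \cite{vP} constructed an orthogonal basis of this space. He proved that its members are singled out, up to scalars, by a commutative algebra $\bbD(I,k)$ of matrix differential operators. This algebra contains the Heckman-Opdam Laplacian, and its principal symbols are the matrices $\diag(uq)_{u\in W/W'}$ with $q\in S^{W'}$. We call a commutative algebra of invariant differential operators with these two properties a \textit{Harish-Chandra algebra} for $W'$. The algebra $\bbD(I,k)$ arises by substituting the Cherednik operators in $q$, and it is noted in \cite[\S1]{vP} that this method fails for general reflection subgroups.

We determine exactly how far the result itself extends. \textit{A reflection subgroup has a Harish-Chandra algebra if and only if it is conjugate to the subgroup generated by a proper subset of the extended Dynkin diagram of $R$ or of $R^{\vee}$} (Theorem \ref{thm:main}). These subgroups are the stabilizers of the points $t$ of $T$ and of the corresponding torus for $R^{\vee}$, and we construct an algebra $\bbB(t,k)$ for each such point. Its joint eigenspaces have dimension one. If the roots take real values at $t$, then $\bbB(t,k)$ is closed under adjoints and its eigenfunctions form an orthogonal basis. This gives Jacobi polynomials for the subgroups $B_{p}\times B_{n-p}$ and $B_{p}\times D_{n-p}$ of $B_{n}$, for $D_{p}\times D_{n-p}$ in $D_{n}$, for $A_{7}$ in $E_{7}$ and for $D_{8}$ in $E_{8}$, among others. In contrast, there is no Harish-Chandra algebra for the group of sign changes in $B_{3}$.

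For simply laced $R$ we find all Harish-Chandra algebras of all reflection subgroups. \textit{They are in bijection with the points of the toric variety of the Weyl chambers, and taking adjoints corresponds to complex conjugation} (Theorem \ref{thm:toric}). The algebras $\bbD(I,k)$ are $2^{n}$ points of this $n$-dimensional variety. If the condition on the symbols is dropped, then every subgroup of $W$ admits an orthogonal basis determined by commuting differential operators, although not a canonical one (Proposition \ref{prop:any}). As an application we obtain vector-valued orthogonal polynomials in $n$ variables.

The polynomials of \cite{vP} have been carried over to the Macdonald setting by Schl\"osser \cite{Sch}, see also \cite{FKM}, and they are related to quantum spherical functions in \cite{MS}. In these papers the subgroup is parabolic. For regular $t$, where $W'$ is trivial, the algebra $\bbB(t,k)$ is known. Its generators are the coefficients of Cherednik's affine Knizhnik-Zamolodchikov connection, and they describe quantum multiplication by divisors on the Springer resolution \cite{BMO}. Their $W$-symmetry is studied in \cite{LSX}, and Ilin and Rybnikov \cite{IR} describe the limits of their linear span. At a singular point $t$ we need operators of higher order that commute with the stabilizer. In type $A$, where all reflection subgroups are conjugate to parabolic ones, commuting symmetries of the spin Calogero-Sutherland model have been obtained from the Bethe ansatz in \cite{FLLS}.

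Our construction uses the centre of the trigonometric Cherednik algebra in its classical limit. It rests on the Satake isomorphism of Etingof and Ginzburg \cite{EG}, and the action of the centre on a Verma module was studied in the rational case by Bellamy \cite{Bel}. To the best of our knowledge, the polynomials for non-parabolic subgroups and both classification theorems are new.

Section \ref{s:operators} shows that every operator commuting with the Laplacian comes from the graded Hecke algebra. Section \ref{s:ortho} treats the spectrum of a Harish-Chandra algebra, and Section \ref{s:jacobi} constructs the algebras $\bbB(t,k)$. In Section \ref{s:residues} we extract residues from the subprincipal symbols and show that they satisfy quadratic relations. These relations lead to the classification in Section \ref{s:class}. Section \ref{s:app} contains the application.

\section{Invariant differential operators}\label{s:operators}

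Let $\bbD$ be the algebra generated by $W$ and the differential operators on $T$ with rational coefficients. It is filtered by order, and symbols are taken in $(\bbC(T)\otimes S)\rtimes W$, the symbol of $\del_{\xi}$ being $\xi$. For a subspace $V$ we write $\gr V$ for the span of the symbols of its elements.

We recall some facts from \cite[\S\S1,2]{Op}. With $\rho(k)=\frac12\sum_{\alpha>0}k_{\alpha}\alpha$, the Cherednik operators
$$D_{\xi}=\del_{\xi}+\sum_{\alpha>0}\frac{k_{\alpha}\alpha(\xi)}{1-e^{-\alpha}}(1-s_{\alpha})-\rho(k)(\xi),\qquad\xi\in\lah,$$
preserve $\bbC[P]$ and satisfy
\begin{equation}\label{eq:hecke}
[D_{\xi},D_{\eta}]=0,\qquad s_{\alpha}D_{\xi}-D_{s_{\alpha}\xi}s_{\alpha}=-k_{\alpha}\alpha(\xi)\quad(\alpha\in\Pi).
\end{equation}
Together with $W$ they generate the graded Hecke algebra $\bfH\subset\bbD$, which is presented over $\bbC[W]$ by \eqref{eq:hecke}. We put $\bfG=\gr\bfH=S\rtimes W$ and write its elements as $a=\sum_{g\in W}a_{g}g$ with $a_{g}\in S$. The centre $Z(\bfH)$ consists of the $q(D)$ with $q\in S^{W}$, and $\bfH$ is a finitely generated module over it. The centre contains the \textit{Laplacian} $L=\sum_{i}D_{\xi_{i}}^{2}$, where $(\xi_{i})$ is an orthonormal basis of $\laa$. Adjoints with respect to $(\cdot,\cdot)_{k}$ are given by $w^{*}=w^{-1}$ and $D_{\xi}^{*}=D_{\xi}$ for $\xi\in\laa$.

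Let $W'\subset W$ be a subgroup. Let $\bfe=|W'|^{-1}\sum_{g\in W'}g$, and let $\bfe_{W}$ be the same idempotent for $W$. A matrix $(d_{u,v})_{u,v\in W/W'}$ of differential operators is $W$-invariant if $wd_{u,v}w^{-1}=d_{wu,wv}$. Such a matrix is determined by its first row, and it sends $\Gamma(\phi)$ to $\Gamma(\sum_{v}d_{1,v}v\phi)$. The map $(d_{u,v})\mapsto\sum_{v}d_{1,v}v\bfe$ is therefore a filtered isomorphism from the algebra of $W$-invariant matrix differential operators with rational coefficients onto $\bfe\bbD\bfe$. For $q\in S^{W'}$ the symbol $\diag(uq)$ corresponds to $q\bfe$. We use this identification throughout.

\begin{definition}
A Harish-Chandra algebra for $W'$ is a commutative subalgebra $\bbB\subset\bfe\bbD\bfe$ with $L\bfe\in\bbB$ and $\gr\bbB=S^{W'}\bfe$. A lift of a homogeneous $q\in S^{W'}$ is an element of $\bbB$ with symbol $q\bfe$.
\end{definition}

If $W'$ is a reflection group, then $\bbB$ is a polynomial algebra on $n$ generators whose orders are the degrees of $W'$. The algebra of \cite{vP} is $\bbD(I,k)=\{q(D)\bfe\mid q\in S^{W_{I}}\}$.

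The proof of the next result is a variant of Berezin's classical argument on the symbols of quantum integrals.

\begin{proposition}\label{prop:commutant}
The commutant of $L$ in $\bbD$ is $\bfH$. In particular, every Harish-Chandra algebra for $W'$ lies in $\bfe\bfH\bfe$.
\end{proposition}

\begin{proof}
Since $s_{\alpha}$ anticommutes with $\del_{\alpha^{\vee}}$, the first order terms of $L$ involve no reflections. Hence $L$ is the sum of $\sum_{i}\del_{\xi_{i}}^{2}$, a $W$-invariant vector field and an operator of order zero.

Let $h$ have order $m$ and symbol $\sum_{w}a_{w}w$, where we view $a_{w}$ as a function on $T\times\lah^{*}$. If $[L,h]=0$, then the terms of order $m+1$ show that $a_{w}(\cdot,x)$ is annihilated by $\sum_{i}x(\xi_{i})\del_{\xi_{i}}$ for each $x\in\lah^{*}$. For a Zariski dense set of $x$, this vector field generates a Zariski dense subgroup of $T$. Hence $a_{w}$ does not depend on the point of $T$, and the symbol of $h$ lies in $\bfG$. Subtract an element of $\bfH$ with the same symbol and use induction on $m$.
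\end{proof}

\begin{lemma}\label{lem:max}
Let $\bbB\subset\bfe\bfH\bfe$ be a commutative subalgebra with $\gr\bbB\supset S^{W'}\bfe$. Then $\bbB$ is maximal commutative in $\bfe\bfH\bfe$, it contains $Z(\bfH)\bfe$, and it is a Harish-Chandra algebra.
\end{lemma}

\begin{proof}
Let $h\in\bfe\bfH\bfe$ commute with $\bbB$ and let $a$ be its symbol. Then $(q-gq)a_{g}=0$ for all $q\in S^{W'}$ and $g\in W$. Only the elements of $W'$ fix $S^{W'}$ pointwise, so $a_{g}=0$ for $g\notin W'$. As $a=\bfe a\bfe$, we find $a\in S^{W'}\bfe$. Induction on the order gives $h\in\bbB$, and all assertions follow.
\end{proof}

\section{Orthogonality}\label{s:ortho}

The non-symmetric Jacobi polynomials $E(\mu,k)$, $\mu\in P$, form an orthogonal basis of $\bbC[P]$ that is unitriangular with respect to the monomials. They are joint eigenfunctions of the $D_{\xi}$ with pairwise distinct eigenvalues $\widetilde\mu\in\laa^{*}$, and $\widetilde\mu\in W(\lambda+\rho(k))$ if $\mu\in W\lambda$ with $\lambda\in P^{+}$, see \cite[\S2]{Op}. Their coefficients are non-negative \cite{Sa}, so $E(\mu,k)(1)>0$.

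It follows that
$$M_{\lambda}=\mathrm{span}\{E(\mu,k)\mid\mu\in W\lambda\},\qquad\lambda\in P^{+},$$
are the joint eigenspaces of $Z(\bfH)$, so they are pairwise orthogonal $\bfH$-modules. By unitriangularity, projection onto the monomials $e^{\mu}$, $\mu\in W\lambda$, identifies the $W$-module $M_{\lambda}$ with the permutation module on $W\lambda$. Every non-zero $\bfH$-submodule of $\bbC[P]$ contains some $E(\mu,k)$, because the $\widetilde\mu$ are distinct.

We call $\bbB$ \textit{self-adjoint} if $\bbB^{*}=\bbB$. The next proof uses a cyclic vector to obtain a simple spectrum, as is customary for Bethe algebras, cf.~\cite{MTV}. Here the cyclic vector is evaluation at $1\in T$, in the dual space.

\begin{proposition}\label{prop:simple}
Let $\bbB$ be a Harish-Chandra algebra for $W'$.
\begin{enumerate}
\item Every non-zero joint eigenfunction $\phi\in\bbC[P]^{W'}$ of $\bbB$ has $\phi(1)\ne0$. Hence it is determined up to a scalar by its eigenvalues.
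\item If $\bbB$ is self-adjoint, then the joint eigenfunctions with $\phi(1)=1$ form an orthogonal basis of $\bbC[P]^{W'}$. The number of them in $M_{\lambda}$ is the number of $W'$-orbits in $W\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\bfe_{W}\bfG\bfe=\bfe_{W}S\bfe=\bfe_{W}S^{W'}\bfe$, so induction on the order gives $\bfe_{W}\bfH\bfe=\bfe_{W}\bbB$. Choose $h\in\bfH$ and $\mu\in P$ with $h\phi=E(\mu,k)$, and then $b\in\bbB$ with $\bfe_{W}h\bfe=\bfe_{W}b$. If $b\phi=c\phi$, then
$$0<E(\mu,k)(1)=(\bfe_{W}h\bfe\phi)(1)=(\bfe_{W}b\phi)(1)=c\,\phi(1).$$
Thus evaluation at $1$ is injective on each joint eigenspace, which proves (1). For (2), the commutative self-adjoint algebra $\bbB$ is diagonalizable on each finite-dimensional space $M_{\lambda}^{W'}$, and its eigenspaces are orthogonal.
\end{proof}

If nothing is required of the symbols, a generic choice suffices.

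\begin{proposition}\label{prop:any}
For every subgroup $W'\subset W$ there is a self-adjoint $h\in\bfe\bfH\bfe$ such that $\bbC[P]^{W'}$ is the orthogonal direct sum of one-dimensional joint eigenspaces of $Z(\bfH)\bfe$ and $h$.
\end{proposition}

\begin{proof}
A non-zero submodule of $M_{\lambda}$ contains some $\bfe_{W}E(\mu,k)\neq0$, and hence the line $M_{\lambda}^{W}$. Its orthogonal complement is also a submodule and must therefore be zero. So $M_{\lambda}$ is irreducible and $\bfe\bfH\bfe$ maps onto $\End(M_{\lambda}^{W'})$.

Let $U$ be the real span of finitely many self-adjoint generators of the $Z(\bfH)$-module $\bfe\bfH\bfe$. Then $U+iU$ maps onto each $\End(M_{\lambda}^{W'})$. The discriminant of the characteristic polynomial of $h$ on $M_{\lambda}^{W'}$ is thus a non-zero polynomial in $h\in U$. Choose $h$ outside the zero sets of these countably many polynomials.
\end{proof}

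\section{Jacobi polynomials for points of the torus}\label{s:jacobi}

The stabilizer $W_{t}$ of $t\in T$ is generated by the $s_{\alpha}$ with $t^{\alpha}=1$ \cite[\S\S4,5]{St1}. Up to conjugacy, these stabilizers are the subgroups generated by the reflections in a proper subset of $\Pi\cup\{-\theta\}$, where $\theta$ is the highest root \cite[\S2]{So}. Let $T^{\vee}$ be the torus defined like $T$ for the root system $R^{\vee}$. We call a point of $T$, respectively $T^{\vee}$, \textit{real} if all roots of $R$, respectively $R^{\vee}$, take real values on it.

\begin{definition}
A subgroup of $W$ is admissible if it equals $W_{t}$ for some $t$ in $T$ or in $T^{\vee}$. It is real admissible if $t$ can be chosen real.
\end{definition}

The rest of this section does not use that $R$ is irreducible. Consider the commutative algebras
$$\calA=\bbC[P]\otimes S\subset K=\bbC(T)\otimes S,$$
graded by the degree in $S$, and write $p_{\xi}$ for $\xi\in\lah$ as an element of $K$. In $K\rtimes W$ we have the classical Cherednik operators
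$$y_{\xi}=p_{\xi}+\sum_{\alpha>0}\frac{k_{\alpha}\alpha(\xi)}{1-e^{-\alpha}}(1-s_{\alpha})-\rho(k)(\xi).$$
They satisfy \eqref{eq:hecke}. Indeed, the operators $\hbar D_{\xi}(k/\hbar)$ do so for all $\hbar>0$. Written in normal order in terms of $p_{\xi}=\hbar\del_{\xi}$, these identities are polynomial in $\hbar$, and we put $\hbar=0$.

We embed $\bfH$ in $K\rtimes W$ by $D_{\xi}\mapsto y_{\xi}$, so that symbols become leading terms. For $f\in\bbC[P]$ we have
$$[y_{\xi},f]=\sum_{\alpha>0}k_{\alpha}\alpha(\xi)\frac{f-s_{\alpha}f}{1-e^{-\alpha}}\,s_{\alpha}\in\bbC[P]\rtimes W.$$
Hence $\calH=\bfH\cdot\bbC[P]=\bbC[P]\cdot\bfH$ is an algebra. Comparison of leading terms shows that $\gr\calH=\calA\rtimes W$ and that multiplication $\bfH\otimes\bbC[P]\to\calH$ is bijective.

The algebra $K\rtimes W$ acts on $K$. Put $N=\calH\cdot1\subset K$ and $Z=N^{W}$. The following is the trigonometric form of the Satake isomorphism \cite[Thm.~3.1]{EG}, for which we include a proof.

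\begin{lemma}\label{lem:satake}
The space $Z$ is a central subalgebra of $\calH$, and $\gr Z=\calA^{W}$.
\end{lemma}

\begin{proof}
The space $N$ is spanned by the elements $e^{\lambda}q(y)\cdot1$, where $q$ runs through a homogeneous basis of $S$. Their leading terms $e^{\lambda}q$ form a basis of $\calA$. So $\gr N=\calA$, and averaging gives $\gr Z=\calA^{W}$. An element $z\in Z\subset K^{W}$ is central in $K\rtimes W$, whence $zN=\calH\cdot z\subset N$. In particular $Z$ is an algebra.

It remains to prove that every $h\in K\rtimes W$ with $h\cdot N\subset N$ lies in $\calH$. The leading term $\sum_{w}a_{w}w$ of $h$ preserves $\gr N=\calA$. Let $m\in T\times\lah^{*}$ have trivial stabilizer, and choose $f_{v}\in\calA$ for $v\in W$ with $(wf_{v})(m)=\delta_{v,w}$. Cramer's rule, applied to the relations $\sum_{w}a_{w}\,wf_{v}\in\calA$, shows that each $a_{w}$ is regular at $m$. The points with non-trivial stabilizer form a closed subset of codimension at least two, so $a_{w}\in\calA$. Subtract an element of $\calH$ with the same leading term and use induction on the degree.
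\end{proof}

For $t\in T$ define the linear map $\ev_{t}:\calH\to\bfH$ by $\ev_{t}(hf)=f(t)h$, where $h\in\bfH$ and $f\in\bbC[P]$.

\begin{theorem}\label{thm:construction}
Let $t\in T$ and $W'=W_{t}$. Then $\ev_{t}(Z)$ is a commutative subalgebra of $\bfH$ that commutes with $W'$, and every homogeneous element of $S^{W'}$ is the symbol of one of its elements. Consequently
$$\bbB(t,k)=\ev_{t}(Z)\bfe$$
is a Harish-Chandra algebra for $W'$. It is self-adjoint if $t$ is real.
\end{theorem}

\begin{proof}
If $z$ commutes with $\bbC[P]$, then $\ev_{t}(hfz)=\ev_{t}(hzf)=f(t)h\,\ev_{t}(z)$. Thus
\begin{equation}\label{eq:mult}
\ev_{t}(az)=\ev_{t}(a)\,\ev_{t}(z)\qquad(a\in\calH),
\end{equation}
and $\ev_{t}$ is a homomorphism on $Z$. For $w\in W'$ we have $\ev_{t}(hfw)=\ev_{t}(hw\cdot w^{-1}(f))=\ev_{t}(hf)w$. So $wz=zw$ implies $w\,\ev_{t}(z)=\ev_{t}(z)w$.

Let $q\in S^{W'}$ be homogeneous. Choose $f\in\bbC[P]$ with $f(t)=1$ that vanishes at the other points of $Wt$. Then $a=|W'|^{-1}\sum_{w\in W}w(fq)\in\calA^{W}$ satisfies $a(t,\cdot)=q$. By Lemma \ref{lem:satake} some $z\in Z$ has leading term $a$, and then $\ev_{t}(z)$ has symbol $q$. Lemma \ref{lem:max} now shows that $\bbB(t,k)$ is a Harish-Chandra algebra.

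To compute adjoints, first let $t$ be regular, meaning that $\Delta=\prod_{\alpha\in R}(1-e^{\alpha})$ does not vanish at $t$. The function $\Delta$ is central in $\calH$, and both $\ev_{t}$ and \eqref{eq:mult} extend to $\calH[\Delta^{-1}]$. This algebra contains the $p_{\xi}$. Using $(1-e^{-\alpha})^{-1}s_{\alpha}=s_{\alpha}(1-e^{\alpha})^{-1}$ we find that $\ev_{t}(p_{\xi})$ equals
\begin{equation}\label{eq:Y}
Y_{\xi}(t)=D_{\xi}+\sum_{\alpha>0}\frac{k_{\alpha}\alpha(\xi)}{1-t^{\alpha}}(1+s_{\alpha})-\rho(k)(\xi).
\end{equation}
By \eqref{eq:mult} these elements commute, and for $z=\sum_{j}f_{j}q_{j}\in Z\subset\calA[\Delta^{-1}]$ we have $\ev_{t}(z)=\sum_{j}f_{j}(t)q_{j}(Y(t))$.

Let $z\mapsto\overline{z}$ be the antilinear automorphism of $K$ that fixes the $e^{\lambda}$ and the $p_{\xi}$ with $\xi\in\laa$. It preserves $N$ and $Z$. Since $Y_{\xi}(t)^{*}=Y_{\xi}(\overline{t})$ for $\xi\in\laa$, we obtain
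$$\ev_{t}(z)^{*}=\ev_{\overline{t}}(\overline{z}).$$
For fixed $z$, both sides are continuous functions of $t\in T$ with values in a finite-dimensional space. The identity therefore holds for all $t$.

If $t$ is real, then $\overline{t}=ct$ with $c^{\alpha}=1$ for all $\alpha\in R$. Translation by $c$ is an automorphism of $K\rtimes W$ that fixes $\bfH$ pointwise and preserves $Z$. Hence $\ev_{t}(Z)^{*}=\ev_{ct}(Z)=\ev_{t}(Z)$.
\end{proof}

Identify $\laa$ with $\laa^{*}$, and give $R^{\vee}$ the multiplicities $k^{\vee}$ defined by $k^{\vee}_{\alpha^{\vee}}\alpha^{\vee}=k_{\alpha}\alpha$. By \eqref{eq:hecke}, the graded Hecke algebra of $(R^{\vee},k^{\vee})$ is isomorphic to $\bfH$, compatibly with $W$, symbols and adjoints. So Theorem \ref{thm:construction} also provides an algebra $\bbB(t,k)\subset\bfe\bfH\bfe$ for $t\in T^{\vee}$, and we let it act on $\bbC[P]^{W_{t}}$. Proposition \ref{prop:simple} gives the following.

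\begin{corollary}\label{cor:exist}
Every admissible subgroup has a Harish-Chandra algebra. If $t$ is a real point of $T$ or $T^{\vee}$, then $\bbB(t,k)$ is self-adjoint. Its joint eigenfunctions with value $1$ at the identity then form an orthogonal basis of $\bbC[P]^{W_{t}}$, and they are distinguished by their eigenvalues.
\end{corollary}

We call these eigenfunctions the \textit{Jacobi polynomials attached to $t$}. Their images under $\Gamma$ are the vector-valued Jacobi polynomials attached to $t$.

\section{Residues}\label{s:residues}

In this section $W'$ is a reflection subgroup, $R'=\{\alpha\in R\mid s_{\alpha}\in W'\}$, and $\bbB$ is a Harish-Chandra algebra for $W'$. The letters $q,r$ denote homogeneous elements of $S^{W'}$, viewed as functions on $\lah^{*}$. For $x\in\lah^{*}$ put $R_{x}=\{\alpha\in R\mid x(\alpha^{\vee})=0\}$. The stabilizers $W_{x}$ and $W'_{x}$ are generated by the reflections in $R_{x}$ and in $R_{x}\cap R'$. If $W'_{x}$ is trivial, then the differentials $dq_{x}$ span $\lah$.

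We use Heckman's operators \cite{He},
$$X_{\xi}=D_{\xi}+\tau_{\xi}=\del_{\xi}+\frac12\sum_{\alpha>0}k_{\alpha}\alpha(\xi)\frac{1+e^{-\alpha}}{1-e^{-\alpha}}(1-s_{\alpha}),\qquad\tau_{\xi}=\frac12\sum_{\alpha>0}k_{\alpha}\alpha(\xi)s_{\alpha}.$$
They satisfy $wX_{\xi}w^{-1}=X_{w\xi}$, and $X_{\xi}^{*}=X_{\xi}$ for $\xi\in\laa$. The commutator $[X_{\xi},\tau_{\eta}]=\frac12\sum_{\alpha>0}k_{\alpha}\alpha(\xi)\alpha(\eta)X_{\alpha^{\vee}}s_{\alpha}$ is symmetric in $\xi$ and $\eta$. Hence $[X_{\xi},X_{\eta}]=-[\tau_{\xi},\tau_{\eta}]$ has order zero.

Let $\sym:S\to\bfH$ be symmetrization in the $X_{\xi}$. We identify $\bfG$ with $\bfH$ as a $\bbC[W]$-bimodule by $fg\mapsto\sym(f)g$. For homogeneous elements of degrees $i$ and $j$, the products in $\bfH$ and in $\bfG$ then differ by terms of degree at most $i+j-2$. Below, products and brackets are taken in $\bfG$.

Choose a lift of each $q$ and expand it as $q\bfe+b_{1}(q)+b_{2}(q)+\cdots$, where $b_{i}(q)\in\bfe\bfG\bfe$ has degree $\deg q-i$. Since the lifts commute in $\bfH$, we have
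\begin{gather}
[q,b_{1}(r)]=[r,b_{1}(q)],\label{eq:first}\\
[q,b_{2}(r)]-[r,b_{2}(q)]+[b_{1}(q),b_{1}(r)]+\omega(q,r)\bfe=0.\label{eq:second}
\end{gather}
Here $\omega(q,r)$ is the component of degree $\deg q+\deg r-2$ of the commutator of $\sym(q)$ and $\sym(r)$ in $\bfH$.

\begin{lemma}\label{lem:kappa}
Suppose that for each $q$ we are given a homogeneous $a(q)\in\bfG$ of degree $\deg q-m$, and that $[q,a(r)]=[r,a(q)]$ for all $q,r$. Then for each $g\notin W'$ there is a homogeneous rational function $\kappa_{g}$ of degree $-m$ such that
$$a(q)_{g}=\kappa_{g}\,(q-gq)\quad\text{for all }q,\qquad\kappa_{g}\prod_{\alpha>0,\ s_{\alpha}\in gW'}\alpha^{\vee}\in S.$$
\end{lemma}

\begin{proof}
The hypothesis reads $(q-gq)a(r)_{g}=(r-gr)a(q)_{g}$. Choose $r$ with $gr\ne r$ and put $\kappa_{g}=a(r)_{g}/(r-gr)$. If $g^{-1}x\notin W'x$, then some $q-gq$ is non-zero at $x$, so $\kappa_{g}$ is regular at $x$. The poles thus lie in the fixed spaces of the elements of $gW'$. Having codimension one, they are mirrors of reflections $s_{\alpha}\in gW'$. A generic point of such a mirror has trivial stabilizer in $W'$. Hence some $q-gq=q-s_{\alpha}q$ vanishes there to order exactly one, and the pole is at most simple.
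\end{proof}

Apply the lemma to $a=b_{1}$. Another choice of lifts changes $b_{1}(q)$ by an element of $S^{W'}\bfe$, so the functions $\kappa_{g}$ depend only on $\bbB$.

\begin{definition}
The residue of $\bbB$ at $\alpha\in R\setminus R'$ is the restriction $c_{\alpha}$ of $2|W'|k_{\alpha}^{-1}\alpha^{\vee}\kappa_{s_{\alpha}}$ to the mirror of $s_{\alpha}$ in $\lah^{*}$.
\end{definition}

The residue is a homogeneous rational function of degree zero. Since $b_{1}(q)$ commutes with $W'$, we have
\begin{equation}\label{eq:equiv}
c_{-\alpha}=-c_{\alpha},\qquad c_{g\alpha}(gx)=c_{\alpha}(x)\quad(g\in W').
\end{equation}

\begin{lemma}\label{lem:poles}
Suppose that $R$ is not of type $G_{2}$. Let $\alpha\notin R'$, and let $s_{\beta}\in s_{\alpha}W'$ with $\beta\neq\pm\alpha$. Then $\alpha$ and $\beta$ are orthogonal roots of a subsystem of type $B_{2}$ whose roots of the other length lie in $R'$. The poles of $c_{\alpha}$ lie on the mirrors of such $s_{\beta}$, and $c_{\alpha}$ is constant if there is no such $\beta$.
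\end{lemma}

\begin{proof}
Let $x$ be generic in the intersection of the two mirrors. Then $W'_{x}$ contains the rotation $s_{\alpha}s_{\beta}$, so $R_{x}\cap R'$ has rank two. It contains neither $\alpha$ nor $\beta$. This is impossible if $R_{x}$ has type $A_{1}\times A_{1}$ or $A_{2}$, and in type $B_{2}$ it is the configuration described. The remaining claims follow from Lemma \ref{lem:kappa}.
\end{proof}

\begin{proposition}\label{prop:YB}
If $R_{x}\cap R'=\emptyset$, then the $c_{\alpha}$ with $\alpha\in R_{x}$ are regular at $x$, and for all $\xi,\eta\in\lah$
$$\sum_{\alpha,\beta\in R_{x}\cap R^{+}}k_{\alpha}k_{\beta}\bigl(c_{\alpha}(x)c_{\beta}(x)-1\bigr)\bigl(\alpha(\xi)\beta(\eta)-\alpha(\eta)\beta(\xi)\bigr)s_{\alpha}s_{\beta}=0.$$
\end{proposition}

\begin{proof}
We eliminate $\omega$ from \eqref{eq:second} by comparison with the algebra generated by the $D_{\xi}$, which is a Harish-Chandra algebra for the trivial group. Expand $q(D)=q+d_{1}(q)+d_{2}(q)+\cdots$. Then \eqref{eq:first} and \eqref{eq:second} hold with $d_{i}$ in place of $b_{i}$ and $1$ in place of $\bfe$. Apply Lemma \ref{lem:kappa} for the trivial group and use $D_{\xi}=X_{\xi}-\tau_{\xi}$. This gives $d_{1}(q)_{g}=\kappa^{0}_{g}(q-gq)$ for $g\ne1$, where $\kappa^{0}_{s_{\alpha}}=-k_{\alpha}/(2\alpha^{\vee})$ for $\alpha>0$ and all other $\kappa_{g}^{0}$ vanish.

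The cosets $vW'$ with $v\in W_{x}$ are distinct. Define
$$\pi:\bfG\to\bbC[W_{x}],\qquad\pi(a)=\sum_{v\in W_{x}}\ \sum_{g\in vW'}a_{g}(x)\,v.$$
Then $\pi(a\bfe)=\pi(a)$. Also $\pi([q,a])=0$, because $q-gq$ vanishes at $x$ for $g\in W_{x}W'$. The two versions of \eqref{eq:second} therefore give
\begin{equation}\label{eq:compare}
\pi([b_{1}(q),b_{1}(r)])=-\pi(\omega(q,r))=\pi([d_{1}(q),d_{1}(r)]).
\end{equation}

We claim that
\begin{equation}\label{eq:pihom}
\pi([a(q),a(r)])=[\pi(a(q)),\pi(a(r))]\qquad\text{for }a=b_{1}\text{ and for }a=d_{1}.
\end{equation}
The coefficients of $\pi(a(q)a(r))$ are sums of terms $a(q)_{g}(x)\,a(r)_{h}(g^{-1}x)$ with $gh\in W_{x}W'$. First let $g\notin W_{x}W'$ and put $y=g^{-1}x$. Then $y\notin W'x$, while $h^{-1}y\in W'x$. So no element of $gW'$ fixes $x$ and no element of $hW'$ fixes $y$. For $a=b_{1}$ the term equals
$$\kappa_{g}(x)\,\kappa_{h}(y)\,\bigl(q(x)-q(y)\bigr)\bigl(r(y)-r(x)\bigr),$$
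and for $a=d_{1}$ the same holds with $\kappa^{0}$. This is symmetric in $q$ and $r$, so it cancels in the commutator.

Next let $g=vg'$ with $v\in W_{x}$ and $g'\in W'$. Then
$$\pi\bigl(a(q)_{g}\,g\,a(r)\bigr)=a(q)_{g}(x)\,v\,\pi(a(r)).$$
If $g'=1$ this is immediate. For $a=b_{1}$ the general case follows from $g'b_{1}(r)=b_{1}(r)$. For $a=d_{1}$ and $g'\ne1$ both sides vanish, since $\kappa^{0}_{g}$ is regular at $x$ and $(q-gq)(x)=0$. Summing over these $g$ gives $\pi(a(q))\pi(a(r))$, which proves \eqref{eq:pihom}.

For $v\in W_{x}\setminus\{1\}$, the only element of $vW'$ that fixes $x$ is $v$. If $v$ is not a reflection, then $\kappa_{v}$ is regular at $x$ and $b_{1}(q)_{v}(x)=0$. If $v=s_{\alpha}$, then $\alpha^{\vee}\kappa_{v}$ is regular at $x$, and $(q-s_{\alpha}q)/\alpha^{\vee}$ has the value $\alpha(dq_{x})$ there. The coefficient $b_{1}(q)_{g}$ depends only on $gW'$. Hence, up to scalar summands,
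$$\pi(b_{1}(q))=\frac12\sum_{\alpha\in R_{x}\cap R^{+}}k_{\alpha}c_{\alpha}(x)\alpha(dq_{x})s_{\alpha},\qquad\pi(d_{1}(q))=-\frac12\sum_{\alpha\in R_{x}\cap R^{+}}k_{\alpha}\alpha(dq_{x})s_{\alpha}.$$
Now \eqref{eq:compare} and \eqref{eq:pihom} give the assertion for $\xi=dq_{x}$ and $\eta=dr_{x}$. These vectors span $\lah$.
\end{proof}

\begin{corollary}\label{cor:ranktwo}
Let $R_{x}\cap R'=\emptyset$, and evaluate all residues at $x$.
\begin{enumerate}
\item If $R_{x}$ has type $A_{2}$ and $\alpha,\beta,\gamma\in R_{x}$ have sum zero, then
\begin{equation}\label{eq:A2}
c_{\alpha}c_{\beta}+c_{\beta}c_{\gamma}+c_{\gamma}c_{\alpha}=-1.
\end{equation}
\item If $R_{x}$ has type $B_{2}$, with positive roots $\beta_{1},\dots,\beta_{4}$ in angular order, then
\begin{equation}\label{eq:B2}
c_{\beta_{1}}c_{\beta_{2}}+c_{\beta_{2}}c_{\beta_{3}}+c_{\beta_{3}}c_{\beta_{4}}-c_{\beta_{4}}c_{\beta_{1}}=2.
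\end{equation}
In particular the residues cannot vanish on all roots of one length in $R_{x}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take the coefficient of a rotation in Proposition \ref{prop:YB}. For (1) we may assume that $\alpha,\beta$ are the simple roots of $R_{x}$, since \eqref{eq:A2} is symmetric and even. The pairs that give $s_{\beta}s_{\alpha}$ are $(\alpha,\alpha+\beta)$, $(\alpha+\beta,\beta)$ and $(\beta,\alpha)$. Their exterior products are $\alpha\wedge\beta$ times $1,1,-1$. Thus $c_{\alpha+\beta}(c_{\alpha}+c_{\beta})-c_{\alpha}c_{\beta}=1$, which is \eqref{eq:A2}.

For (2), the pairs that give $s_{\beta_{1}}s_{\beta_{2}}$ are $(\beta_{1},\beta_{2})$, $(\beta_{2},\beta_{3})$, $(\beta_{3},\beta_{4})$ and $(\beta_{4},\beta_{1})$. Each consists of a long and a short root, and their exterior products are $\beta_{1}\wedge\beta_{2}$ times $1,1,1,-1$.
\end{proof}

\section{Classification}\label{s:class}

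We shall use the following observation. Let $R_{I}\subset R$ be a parabolic subsystem, with simple roots $I\subset\Pi$. A subgroup of $W_{I}$ that is admissible for $R_{I}$ is admissible for $R$, and likewise for real admissibility. Indeed, keep the values $t^{\alpha}$ for $\alpha\in I$ and give the other simple roots generic real values.

For simply laced $R$, let $\calX(R)$ be the set of families $u_{\alpha}=(a_{\alpha}:b_{\alpha})\in\bbP^{1}$, $\alpha\in R$, such that
$$u_{-\alpha}=u_{\alpha}^{-1},\qquad a_{\alpha}a_{\beta}a_{\gamma}=b_{\alpha}b_{\beta}b_{\gamma}\quad\text{whenever }\alpha+\beta+\gamma=0.$$
By \cite{BB} this is the toric variety of the fan of Weyl chambers, but we only need the equations. In this case all residues are constant by Lemma \ref{lem:poles}. We put
$$u_{\alpha}(\bbB)=1\quad(\alpha\in R'),\qquad u_{\alpha}(\bbB)=\frac{c_{\alpha}-1}{c_{\alpha}+1}\in\bbP^{1}\setminus\{1\}\quad(\alpha\notin R').$$
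Relation \eqref{eq:A2} is the addition law for $\coth$. It also occurs in the classification of dynamical $r$-matrices \cite{EV}, and we solve it in a similar way.

\begin{theorem}\label{thm:toric}
Let $R$ be simply laced. Then $(W',\bbB)\mapsto u(\bbB)$ is a bijection from the set of pairs consisting of a reflection subgroup and a Harish-Chandra algebra for it onto $\calX(R)$. In every such pair $W'$ is admissible. The algebra $\bbB$ is self-adjoint if and only if all $u_{\alpha}(\bbB)$ lie in $\bbP^{1}(\mathbb{R})$, and in that case $W'$ is real admissible.
\end{theorem}

\begin{proof}
\textit{The image lies in $\calX(R)$.} Let $\alpha+\beta+\gamma=0$. If none of these roots is in $R'$, then the cubic equation is \eqref{eq:A2}. If only $\alpha$ is in $R'$, then $\gamma=-s_{\alpha}\beta$, so $c_{\gamma}=-c_{\beta}$ by \eqref{eq:equiv} and the equation holds. If two of the roots are in $R'$, then so is the third.

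\textit{The points of $\calX(R)$.} For $u\in\calX(R)$, the set $\{\alpha\mid u_{\alpha}\ne0\}$ is closed under addition of roots and contains one of $\pm\alpha$ for every $\alpha$. By \cite[Ch.~VI, \S1.7, Prop.~20]{Bou} it is $W$-conjugate to $R^{+}\cup R_{I}$ for some $I\subset\Pi$. On $R_{I}$ the function $u$ is multiplicative. Hence, after conjugation,
\begin{equation}\label{eq:normalform}
u_{\alpha}=t^{\alpha}\quad(\alpha\in R_{I}),\qquad u_{\alpha}=\infty\quad(\alpha\in R^{+}\setminus R_{I}),
\end{equation}
where $t$ is a point of the torus $T_{I}$ attached to $R_{I}$. Since $R'=\{\alpha\mid u_{\alpha}(\bbB)=1\}$, the group $W'$ is admissible, and it is real admissible if $u(\bbB)$ is real.

\textit{Injectivity.} Let $u(\bbB)=u(\widetilde\bbB)$. The two algebras belong to the same subgroup and have the same residues. By Lemma \ref{lem:poles}, each coset $gW'\ne W'$ contains at most one reflection. So the functions in Lemma \ref{lem:kappa} vanish if $m\ge2$. If $m=1$, they are constant multiples of $1/\alpha^{\vee}$ when $s_{\alpha}\in gW'$, and zero when $gW'$ contains no reflection. In particular $\bbB$ and $\widetilde\bbB$ have the same functions $\kappa_{g}$.

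We show by induction on $m\ge1$ that every $q$ has lifts in $\bbB$ and $\widetilde\bbB$ whose difference has order at most $\deg q-m$. This is clear for $m=1$. Given such lifts for $m$, let $a(q)\in\bfe\bfG\bfe$ be the component of degree $\deg q-m$ of the difference. Both algebras are commutative, so $[q,a(r)]=[r,a(q)]$. By the preceding paragraph $a(q)_{g}=0$ for $g\notin W'$, that is, $a(q)\in S^{W'}\bfe$. Correcting the lift in $\bbB$ by an element of $\bbB$ with symbol $a(q)$ completes the induction. For $m>\deg q$ the two lifts are equal, so $\bbB=\widetilde\bbB$.

\textit{Surjectivity.} The map is $W$-equivariant, so let $u$ be given by \eqref{eq:normalform} for a point $t_{0}\in T_{I}$. Let $W'$ be the stabilizer of $t_{0}$ in $W_{I}$. The subalgebra of $\bfH$ generated by $W_{I}$ and the $D_{\xi}$ is the tensor product of the graded Hecke algebra of $R_{I}$ with $S(\lah^{W_{I}})$. Section \ref{s:jacobi}, applied to $R_{I}$, thus gives homomorphisms
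$$\ev_{t}:Z_{I}\otimes S(\lah^{W_{I}})\to\bfH,\qquad t\in T_{I}.$$
By Theorem \ref{thm:construction} and Lemma \ref{lem:max}, the image of $\ev_{t_{0}}$, multiplied by $\bfe$, is a Harish-Chandra algebra $\bbB$ for $W'$. We compute its residues.

For regular $t\in T_{I}$, formula \eqref{eq:Y} shows that the image of $\ev_{t}$ is the Harish-Chandra algebra for the trivial group generated by the elements
$$X_{\xi}+\frac12\sum_{\alpha>0}k_{\alpha}\gamma_{\alpha}(t)\alpha(\xi)s_{\alpha},\qquad\gamma_{\alpha}(t)=\begin{cases}(1+t^{\alpha})/(1-t^{\alpha})&\text{if }\alpha\in R_{I},\\-1&\text{if }\alpha\in R^{+}\setminus R_{I}.\end{cases}$$
Given $q$, choose $z$ whose leading term $a$ satisfies $a(t_{0},\cdot)=q$, and put $q_{t}=a(t,\cdot)$. Let $t$ be regular and near $t_{0}$. By Lemma \ref{lem:kappa} for the trivial group, the component of degree $\deg q-1$ of $\ev_{t}(z)$ has the coefficient
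$$\tfrac12k_{\alpha}\gamma_{\alpha}(t)\,(q_{t}-s_{\alpha}q_{t})/\alpha^{\vee}$$
at $s_{\alpha}$, and the coefficient zero at every other $g\ne1$. By continuity this remains true at $t_{0}$ for the coefficients at all $g\notin W'$. For $\alpha\in R^{+}\setminus R'$, the only reflection in $s_{\alpha}W'$ is $s_{\alpha}$. Multiplying by $\bfe$ we therefore find $c_{\alpha}=\gamma_{\alpha}(t_{0})$, which says that $u(\bbB)=u$.

\textit{Adjoints.} We have $(\sym(f)g)^{*}=g^{-1}\sym(\overline{f})$. Thus $\bbB^{*}$ is a Harish-Chandra algebra for $W'$, and taking adjoints conjugates the restriction of $b_{1}(q)_{s_{\alpha}}$ to the mirror of $s_{\alpha}$. Hence $u(\bbB^{*})=\overline{u(\bbB)}$. By injectivity, $\bbB^{*}=\bbB$ if and only if $u(\bbB)$ is real.
\end{proof}

The algebra $\bbD(I,k)$ of \cite{vP} has residue $-1$ at every $\alpha\in R^{+}\setminus R_{I}$. It is therefore the point \eqref{eq:normalform} with $t=1$. We now return to arbitrary $R$.

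\begin{theorem}\label{thm:main}
Let $W'\subset W$ be a reflection subgroup.
\begin{enumerate}
\item There is a Harish-Chandra algebra for $W'$ if and only if $W'$ is admissible. Its joint eigenfunctions in $\bbC[P]^{W'}$ are determined up to scalars by their eigenvalues.
\item If $W'$ is real admissible, then there is a self-adjoint Harish-Chandra algebra for $W'$, and its normalized joint eigenfunctions form an orthogonal basis of $\bbC[P]^{W'}$.
\item If $R$ is not of type $F_{4}$ or $G_{2}$, then only the real admissible subgroups have a self-adjoint Harish-Chandra algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:simple}, Corollary \ref{cor:exist} and Theorem \ref{thm:toric}, it remains to prove the following for $R$ not simply laced. If $W'$ has a Harish-Chandra algebra, then it is admissible, and in types $B_{n}$ and $C_{n}$ it is real admissible. Lemma \ref{lem:poles} and the relations \eqref{eq:equiv}, \eqref{eq:A2} and \eqref{eq:B2} involve only the directions of the roots. We may therefore interchange $R$ and $R^{\vee}$ when using them.

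\textit{Type $G_{2}$.} A reflection subgroup is conjugate to a parabolic one, or has type $A_{1}\times A_{1}$, or is generated by the reflections in all roots of one length. All of these occur in the extended diagram of $R$ or of $R^{\vee}$.

\textit{Types $B_{n}$ and $C_{n}$.} Take the roots $\pm e_{i}$ and $\pm e_{i}\pm e_{j}$. After conjugation by sign changes, $\{1,\dots,n\}$ splits into blocks such that $R'$ is a union of subsystems, one supported on each block. On a block of type $A$ the subsystem consists of the $e_{i}-e_{j}$. On a block of type $D$, which has at least two elements, it consists of the $\pm e_{i}\pm e_{j}$. On a block of type $B$ it consists of all roots supported on the block. If $i$ lies in a block of type $B$ or $D$, then $W'$ contains an element that negates $e_{i}$ and acts trivially outside that block.

Suppose that $i$ and $j$ lie in different blocks of type $D$. The only subsystem of type $B_{2}$ containing $e_{i}\pm e_{j}$ is the one spanned by $e_{i}$ and $e_{j}$, and it is disjoint from $R'$. So the residues at $e_{i}\pm e_{j}$ are constant by Lemma \ref{lem:poles}. Some element of $W'$ negates both roots, so these residues vanish by \eqref{eq:equiv}. This contradicts \eqref{eq:B2}.

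Suppose that $i,j,l$ lie in three different blocks of type $B$ or $D$. The roots $e_{i}-e_{j}$, $e_{j}-e_{l}$ and $e_{l}-e_{i}$ are not in $R'$. Hence \eqref{eq:A2} holds for them as an identity of rational functions on the subspace $x_{i}=x_{j}=x_{l}$. By Lemma \ref{lem:poles}, $c_{e_{i}-e_{j}}$ is regular where $x_{i}+x_{j}\neq0$, and likewise for the other two roots. So \eqref{eq:A2} holds at $x=e_{i}+e_{j}+e_{l}$. Some element of $W'$ negates $e_{i}$, $e_{j}$ and $e_{l}$. For each of the three roots $\alpha$, homogeneity and \eqref{eq:equiv} then give
$$c_{\alpha}(x)=c_{-\alpha}(-x)=-c_{\alpha}(x).$$
The three residues vanish at $x$, which contradicts \eqref{eq:A2}.

Thus at most two blocks are not of type $A$, and at most one is of type $D$. Let $t^{e_{i}}$ be constant on each block, with distinct real values greater than $1$ on the blocks of type $A$. If there is a block of type $D$, use the torus of $B_{n}$, with the value $-1$ on that block and $1$ on the block of type $B$, if there is one. Otherwise use the torus of $C_{n}$, with distinct values from $\{1,-1\}$ on the blocks of type $B$. In both cases $t$ is real and $W'=W_{t}$.

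\textit{Type $F_{4}$.} The long roots are $\pm e_{i}\pm e_{j}$, and the short roots are $\pm e_{i}$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$. Suppose first that $R'$ has rank at most three. Then it lies in a parabolic subsystem of type $A_{2}\times A_{1}$, $B_{3}$ or $C_{3}$. In the first case it is itself conjugate to a parabolic subsystem. In the other two cases, the description by blocks shows that $W'$ is admissible unless $R'=\{\pm e_{1},\pm e_{2},\pm e_{3}\}$, up to conjugacy and duality. For this $R'$, Lemma \ref{lem:poles} again confines the poles of $c_{e_{i}-e_{j}}$, $i,j\le3$, to $x_{i}+x_{j}=0$. The argument for three blocks therefore excludes it.

Now let $R'$ have rank four. It is not of type $A_{4}$, since $5$ does not divide $|W|$. Suppose that it has a component $\Psi$ of type $A_{2}$, $A_{3}$, $B_{3}$ or $C_{3}$. The type and root lengths of $\Psi$ determine the parabolic subsystem that it spans up to conjugacy, and hence they determine $\Psi$. The roots orthogonal to $\Psi$ form a system of type $A_{2}$ in the first case and $A_{1}$ in the others, and all of them must lie in $R'$. So $R'$ has type $A_{2}\times A_{2}$, $A_{3}\times A_{1}$, $B_{3}\times A_{1}$ or $C_{3}\times A_{1}$. Each of these arises by deleting a vertex from the extended diagram of $R$ or $R^{\vee}$. The same is true of $F_{4}$, $B_{4}$ and $C_{4}$, each of which forms one conjugacy class.

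In the remaining cases $R'$ has type $D_{4}$, or all its components have type $A_{1}$ or $B_{2}$. Then $-1\in W'$, so all residues vanish by homogeneity and \eqref{eq:equiv}. By Corollary \ref{cor:ranktwo}, $R'$ must meet every subsystem of type $A_{2}$ or $B_{2}$. This excludes $D_{4}$, which misses every $A_{2}$ of the other root length.

In the last case, two non-proportional roots of $R'$ of the same length are orthogonal. The roots of $R$ of either length fall into three frames, each consisting of four mutually orthogonal pairs $\pm\alpha$, and roots in different frames of the same length are not orthogonal. So $R'$ lies in the union of one long frame and one short frame. After conjugation, this short frame is not $\{\pm e_{i}\}$. The three subsystems of type $B_{2}$ spanned by $e_{1}$ and $e_{j}$, $j=2,3,4$, have their long roots in three different frames. One of them is therefore disjoint from $R'$, a contradiction.
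\end{proof}

\begin{example}
Let $R$ have type $E_{8}$. A real admissible subgroup of full rank is the stabilizer of a point where all roots take the values $\pm1$. The proper ones have type $D_{8}$ or $E_{7}\times A_{1}$. The subgroups of type $A_{8}$, $E_{6}\times A_{2}$ and $A_{4}\times A_{4}$ have Harish-Chandra algebras, but no self-adjoint ones. The subgroups of type $D_{4}\times D_{4}$ and $A_{1}^{8}$ have none at all.
\end{example}

\begin{example}
Let $n=2$ and let $W'$ be a non-trivial reflection subgroup. Then $S^{W'}$ is generated by the invariant quadratic form and one further real homogeneous invariant $q$. By Lemma \ref{lem:max}, $\bbC[L,\sym(q)]\bfe$ is a self-adjoint Harish-Chandra algebra. In type $G_{2}$ every reflection subgroup therefore has one, although the two subgroups of type $A_{2}$ are not real admissible.
\end{example}

\begin{remark}
In type $F_{4}$, three classes of admissible subgroups are not real admissible: one of type $A_{2}\times A_{2}$ and two of type $A_{3}\times A_{1}$. We do not decide here whether they have self-adjoint Harish-Chandra algebras. We also make no claim that a Harish-Chandra algebra which is not self-adjoint is diagonalizable.
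\end{remark}

\section{Application}\label{s:app}

The passage to polynomials in $n$ variables described in \cite[\S7]{vP} applies to the new families. Let $t$ be a real point of $T$ or $T^{\vee}$, and put $W'=W_{t}$ and $d=|W/W'|$. We have $\bbC[P]^{W}=\bbC[\chi_{1},\dots,\chi_{n}]$, where the $\chi_{i}$ are the fundamental characters. Steinberg's theorem \cite[Thm.~2.2]{St2} holds for all reflection subgroups and states that $\bbC[P]^{W'}$ is a free module of rank $d$ over this ring.

Let $\Phi$ be the $d\times d$ matrix whose columns are the images of a basis under $\Gamma$. The entries of $\Phi^{*}\Phi$ on the compact torus are $W$-invariant, so $\Phi^{*}\Phi=\calW(\chi)$ for a matrix polynomial $\calW$. Let $\nu_{k}$ be the image under $\chi=(\chi_{1},\dots,\chi_{n})$ of the measure with density $\delta_{k}$ on the compact torus.

\begin{corollary}
The functions $\Phi^{-1}\Gamma(\phi)$, where $\phi$ runs through the Jacobi polynomials attached to $t$, form a basis of $\bbC[\chi_{1},\dots,\chi_{n}]\otimes\bbC^{d}$. This basis is orthogonal for the inner product $\int Q_{1}^{*}\calW Q_{2}\,d\nu_{k}$. Its members are, up to scalars, the only polynomial joint eigenfunctions of $n$ commuting symmetric differential operators with polynomial matrix coefficients, whose orders are the degrees of $W'$.
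\end{corollary}

\begin{proof}
The map $\phi\mapsto\Phi^{-1}\Gamma(\phi)$ is a linear bijection onto the vector-valued polynomials, and it multiplies inner products by $d$. Take the self-adjoint parts of lifts in $\bbB(t,k)$ of real basic invariants of $W'$. They generate $\bbB(t,k)$. Their conjugates by $\Phi$ have $W$-invariant entries, so they are differential operators with rational coefficients in $\chi_{1},\dots,\chi_{n}$. They preserve the vector-valued polynomials, so their coefficients are polynomial. The remaining statements follow from Corollary \ref{cor:exist}.
\end{proof}

\begin{example}
Let $R$ have type $B_{n}$ or $C_{n}$, and let $W'=W(B_{p})\times W(B_{n-p})$ with $0<p<n$. This subgroup lies in no proper parabolic subgroup. We obtain orthogonal polynomials in $n$ variables for a matrix weight of size $\binom{n}{p}$ that depends on two continuous parameters. They are determined by commuting operators of orders $2,4,\dots,2p$ and $2,4,\dots,2(n-p)$.
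\end{example}

\end{document}
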